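\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,url}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\Cl}[1]{\ensuremath{\mathcal{#1}}}
\newcommand{\Om}[2]{\overline{\Omega}_{#1}{#2}}
\newcommand{\St}{\mathcal{S}\mathit{t}}
\newcommand{\II}{\mathbb{I}}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[Thm]{Example}

\begin{document}

\title{Residual closure and quotients beyond dimension zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Almeida and Kl\'ima proved that, for a Stone pseudovariety \Cl S,
  every 0-dimensional quotient of a residually \Cl S Stone topological
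  algebra is residually \Cl S. We extend their theorem to arbitrary
  compact algebras. If \Cl S is a pseudovariety of compact algebras
  and $T$ is a Hausdorff quotient of a residually \Cl S compact
  algebra, then the classes of points of $T$ that continuous
  homomorphisms into members of \Cl S fail to separate are connected.
  This is best possible. Within a variety defined by linear
  identities, we determine exactly when such classes are always
  trivial: the condition is $n$-permutability for some $n$ in the case
  of compact pseudovarieties, but permutability in the case of Stone
  pseudovarieties. Finally, a local form of the quotient theorem shows
  that all Stone varieties are defined by sets of pseudoidentities
  over a single discrete space, whose optimal cardinality we compute.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Profinite algebras are usually studied through their finite quotients,
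and it is important to know which constructions preserve the property
that there are enough of them. Products and closed subalgebras cause
no difficulty, but homomorphic images do. Gehrke
\cite[Theorem~4.3]{Gehrke} used duality to show that a quotient of a
profinite algebra is profinite provided it is 0-dimensional; a proof
by syntactic congruences appears in~\cite{AGK}. Almeida and Kl\'ima
\cite[Theorem~6.1]{AK} extended this result to every Stone
pseudovariety \Cl S over a topological signature: a Stone quotient of
a residually \Cl S Stone topological algebra is residually \Cl S. They
deduced that residual closures of Stone pseudovarieties are varieties
and described these by classes of pseudoidentities over Stonean
spaces. An ordered version of that theory is developed in~\cite{AK25}.

All these results assume that the algebras involved are 0-dimensional.
The assumption cannot simply be omitted, since the unit interval is an
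image of the Cantor set; see \cite{AK20} for examples among semigroups
and unary algebras. On the other hand, it is superfluous for the
quotient when there is a Mal'cev term, because quotient mappings are
then open \cite{Malcev} (see also \cite[Example~3.9]{BGM}).

The purpose of this paper is to find out what holds without
0-dimensionality. We work with pseudovarieties \Cl S of arbitrary
compact algebras. Our main result, Theorem~\ref{t:main}, concerns any
Hausdorff quotient $T$ of a residually \Cl S compact algebra. It
states that the natural mapping from $T$ onto its largest residually
\Cl S quotient has connected fibers. Thus, $T$ is residually \Cl S if
and only if no nontrivial continuum in $T$ is collapsed by all
continuous homomorphisms into members of \Cl S. The theorem of Almeida
and Kl\'ima follows by considering the case where $T$ contains no such
continuum at all. The conclusion cannot be improved, as every onto
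continuous mapping of compact spaces with connected fibers arises in
this way.

We then ask which identities force the fibers to be trivial, so that
the original conclusion holds for all Hausdorff quotients. For linear
identities, in which the usual Mal'cev conditions are expressed, we
give a complete answer (Theorem~\ref{t:thresholds}). For compact
pseudovarieties, the necessary and sufficient condition is congruence
$n$-permutability for some~$n$. For Stone pseudovarieties, which need
only be closed under 0-dimensional quotients, it is congruence
permutability. The main step is to construct one mapping from the
Cantor set onto the unit interval that can be turned into a
homomorphism in every non-permutable variety defined by linear
identities. In particular, 3-permutability, which suffices for
profinite algebras, does not suffice for Stone topological algebras.
We do not obtain a characterization for arbitrary varieties, but we
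show that no Mal'cev condition can provide one.

The hypothesis of the quotient theorem may also be weakened in another
way: it is enough to impose it on the closed subalgebras with at most
$\kappa$ generators, where $\kappa$ depends only on the signature and
is countable for Stone signatures. This allows us to replace the
proper classes of pseudoidentities in \cite[Theorem~6.8]{AK} by sets
of pseudoidentities over a discrete space of cardinality~$\kappa$.
Unless all operation symbols are constants, no smaller cardinal will
do.

The paper is organized as follows. Section~\ref{sec:prelims} fixes
terminology. The main theorem and its optimality are established in
Section~\ref{sec:compact}. Section~\ref{sec:permutability} shows that
the permutability conditions are sufficient, and
Section~\ref{sec:linear} that they are necessary for linear
identities. Section~\ref{sec:varieties} deals with the local form of
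the quotient theorem and its application to Stone varieties.

\section{Preliminaries}
\label{sec:prelims}

Our conventions are those of~\cite{AK}. A \emph{topological signature}
is a graded set $\Omega=\bigcup_{n\ge0}\Omega_n$ in which each
$\Omega_n$ is a topological space. A \emph{topological algebra} is a
nonempty space $A$ with continuous evaluation mappings
$\Omega_n\times A^n\to A$, and $o_A$ denotes the operation of $A$
corresponding to $o\in\Omega$. Compact spaces are assumed to be
Hausdorff, and \emph{Stone spaces} are the 0-dimensional compact
spaces. General facts from topology may be found in~\cite{Engelking}.

By a \emph{quotient} of a compact algebra $A$ we mean any compact
algebra that is the image of $A$ under a continuous homomorphism. Up
to isomorphism, the quotients are the algebras $A/\theta$ with
$\theta$ a closed congruence. Here, the evaluation mappings of
$A/\theta$ are continuous because the natural mapping
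$\Omega_n\times A^n\to\Omega_n\times(A/\theta)^n$ is closed. An
example of a closed congruence is the relation $c(A)$ whose classes
are the connected components of~$A$; the space $A/c(A)$ is a Stone
space.

A \emph{compact pseudovariety} is a nonempty class of compact algebras
closed under quotients, closed subalgebras and finite direct products.
Examples are the pseudovarieties of finite algebras, the class of
countable compact algebras, and the class of compact Lie groups. A
\emph{Stone pseudovariety} is a nonempty class of Stone topological
algebras closed under Stone quotients, closed subalgebras and finite
direct products.

For a class \Cl S of compact algebras and a compact algebra $A$, let
$\rho_{\Cl S}(A)$ be the intersection of the kernels of all continuous
homomorphisms from $A$ into members of~\Cl S. We say that $A$ is
\emph{residually \Cl S} if $\rho_{\Cl S}(A)$ is the equality relation
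$\Delta_A$. In general, $A/\rho_{\Cl S}(A)$ is the largest residually
\Cl S quotient of~$A$. The class of all residually \Cl S compact
algebras is the \emph{residual closure} $\widehat{\Cl S}$. It consists
of Stone topological algebras if \Cl S does. The result that we extend
reads as follows.

\begin{Thm}[{\cite[Theorem~6.1]{AK}}]
  \label{t:AK}
  If \Cl S is a Stone pseudovariety, then every Stone quotient of a
  member of $\widehat{\Cl S}$ belongs to $\widehat{\Cl S}$.
\end{Thm}

A nonempty family of sets is \emph{filtered} if the intersection of
any two members contains a third. We use repeatedly two consequences
of compactness for a filtered family of closed subsets of a compact
space. First, an open set containing the intersection contains some
member. Second, continuous mappings into compact spaces preserve the
intersection. Applying the latter to projections, we see that the
composite of finitely many closed relations on a compact space is
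closed and that composition commutes with filtered intersections of
closed relations.

\section{Compact pseudovarieties and their residual closures}
\label{sec:compact}

For a binary relation $\tau$ on a compact space, let $\tau^\sharp$ be
the least closed equivalence relation containing~$\tau$. A filtered
family of relations may shrink to the diagonal while the corresponding
equivalence relations do not. The following lemma limits what can
happen. Its proof uses the kind of splitting of classes familiar from
the monotone-light factorization of continuous mappings.

\begin{Lemma}
  \label{l:connected}
  Let $(\tau_i)_{i\in I}$ be a filtered family of closed relations on
  a compact space $X$ with intersection $\Delta_X$. Then all classes
  of $\bigcap_{i\in I}\tau_i^\sharp$ are connected.
\end{Lemma}

\begin{proof}
  Suppose that some class $F$ is the union of disjoint nonempty closed
  sets $F_0$ and $F_1$. Choose open sets $U_0\supseteq F_0$ and
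  $U_1\supseteq F_1$ with disjoint closures. The
  $\tau_i^\sharp$-classes containing $F$ form a filtered family of
  closed sets with intersection~$F$. Hence, there is an index $i$ such
  that the $\tau_i^\sharp$-class containing $F$ lies in $U_0\cup U_1$
  and $\tau_i$ is disjoint from
  $(\overline{U_0}\times\overline{U_1})\cup
  (\overline{U_1}\times\overline{U_0})$.

  Let $W$ be the union of all $\tau_i^\sharp$-classes contained in
  $U_0\cup U_1$. Its complement is the saturation of a closed set, so
  $W$ is open. Put $W_k=W\cap U_k$ ($k=0,1$) and
  \begin{displaymath}
    \gamma=\tau_i^\sharp\setminus
    \bigl((W_0\times W_1)\cup(W_1\times W_0)\bigr).
  \end{displaymath}
  The relation $\gamma$ is closed and contains $\tau_i$. It is an
  equivalence relation, being obtained from $\tau_i^\sharp$ by
  splitting each class contained in $W$ into its parts in $U_0$
  and~$U_1$. It follows that $\gamma=\tau_i^\sharp$. This is
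  impossible, since $F_0\times F_1$ is contained in both
  $\tau_i^\sharp$ and $W_0\times W_1$.
\end{proof}

Let \Cl S be a compact pseudovariety. For a compact algebra $A$,
denote by $\Cl K_{\Cl S}(A)$ the set of closed congruences $\alpha$ on
$A$ such that $A/\alpha\in\Cl S$. This is a filtered family, as
$A/(\alpha\cap\alpha')$ embeds in $A/\alpha\times A/\alpha'$, and its
intersection is $\rho_{\Cl S}(A)$. We can now prove the main theorem.

\begin{Thm}
  \label{t:main}
  Let \Cl S be a compact pseudovariety over an arbitrary topological
  signature, and let $\varphi:S\to T$ be an onto continuous
  homomorphism of compact algebras. If $S$ is residually \Cl S, then
  every class of $\rho_{\Cl S}(T)$ is connected.
\end{Thm}

\begin{proof}
  For $\alpha\in\Cl K_{\Cl S}(S)$, let
  $\tau_\alpha=(\varphi\times\varphi)(\alpha)$. This is a closed
  subalgebra of $T\times T$ containing $\Delta_T$. The $\tau_\alpha$
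  form a filtered family with intersection
  $(\varphi\times\varphi)(\Delta_S)=\Delta_T$.

  We claim that $\tau_\alpha^\sharp$ is a congruence. Consider a
  mapping $g:T\to T$ of the form
  $g(x)=o_T(t_1,\ldots,t_{k-1},x,t_{k+1},\ldots,t_n)$. As $g$ is
  continuous and preserves $\tau_\alpha$, the set
  $(g\times g)^{-1}(\tau_\alpha^\sharp)$ is a closed equivalence
  relation containing $\tau_\alpha$, and therefore it contains
  $\tau_\alpha^\sharp$. Thus, all such mappings $g$ preserve
  $\tau_\alpha^\sharp$, which proves the claim.

  The homomorphism $S\to T/\tau_\alpha^\sharp$ factors through
  $S/\alpha$, so that $\tau_\alpha^\sharp\in\Cl K_{\Cl S}(T)$.
  Conversely, given $\gamma\in\Cl K_{\Cl S}(T)$, the congruence
  $\alpha=(\varphi\times\varphi)^{-1}(\gamma)$ belongs to
  $\Cl K_{\Cl S}(S)$ and $\tau_\alpha^\sharp=\gamma$. Hence, we have
  $\rho_{\Cl S}(T)=\bigcap_\alpha\tau_\alpha^\sharp$, and
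  Lemma~\ref{l:connected} applies.
\end{proof}

\begin{Cor}
  \label{c:criterion}
  Let \Cl S be a compact pseudovariety and $T$ a quotient of a member
  of $\widehat{\Cl S}$. The following conditions are equivalent:
  \begin{enumerate}[(1)]
  \item $T$ is residually \Cl S;
  \item there is a continuous homomorphism with totally disconnected
    fibers from $T$ into a member of $\widehat{\Cl S}$;
  \item for every connected set $K\subseteq T$ with more than one
    point, some continuous homomorphism from $T$ into a member of \Cl
    S is not constant on~$K$.
  \end{enumerate}
\end{Cor}

\begin{proof}
  For $(1)\Rightarrow(2)$, take the identity mapping. A homomorphism
  as in (2) is not constant on any set $K$ as in (3), which gives
  $(2)\Rightarrow(3)$. Theorem~\ref{t:main} gives $(3)\Rightarrow(1)$.
\end{proof}

The next corollary includes Theorem~\ref{t:AK}, which is thereby
proved without duality.

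\begin{Cor}
  \label{c:Stone}
  If \Cl S is a Stone pseudovariety and $T$ is a quotient of a member
  of $\widehat{\Cl S}$, then $\rho_{\Cl S}(T)=c(T)$.
\end{Cor}

\begin{proof}
  Members of \Cl S are totally disconnected, so that
  $c(T)\subseteq\rho_{\Cl S}(T)$. It remains to show that $T'=T/c(T)$
  is residually \Cl S. The quotients of members of \Cl S form a
  compact pseudovariety $\Cl S'$, and $T'$ is residually $\Cl S'$ by
  Theorem~\ref{t:main}. Given a clopen subset $L$ of $T'$, some
  $\gamma\in\Cl K_{\Cl S'}(T')$ is therefore disjoint from
  $L\times(T'\setminus L)$. In $A=T'/\gamma$, the images of $L$ and of
  its complement are disjoint clopen sets, so they remain disjoint in
  $A/c(A)$. The latter algebra is a Stone quotient of a member of \Cl
  S, whence it belongs to \Cl S. Since clopen sets separate the points
  of $T'$, the result follows.
\end{proof}

Connectedness is the only topological restriction on the congruence
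$\rho_{\Cl S}(T)$ of Theorem~\ref{t:main}, even if $S$ is profinite.

\begin{Prop}
  \label{p:sharp}
  Let $\pi:T\to Y$ be an onto continuous mapping with connected fibers
  between nonempty compact spaces. For a suitable discrete signature,
  there are a compact pseudovariety \Cl S containing all finite
  algebras and an algebra structure on $T$ such that $T$ is a quotient
  of a profinite algebra and $\rho_{\Cl S}(T)=\ker\pi$.
\end{Prop}

\begin{proof}
  Choose a Stone space $S$ and an onto continuous mapping
  $\varphi:S\to T$. Let the signature consist of a constant symbol
  $o^s$ for each $s\in S$, interpreted in $S$, $T$ and $Y$
  respectively as $s$, $\varphi(s)$ and $\pi(\varphi(s))$. Then
  $\varphi$ and $\pi$ are homomorphisms and $S$ is profinite. Let \Cl
  S be the class of all compact algebras $A$ such that the set
  $\{o^s_A:\pi(\varphi(s))=y\}$ is finite for every $y\in Y$. This is
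  a compact pseudovariety containing $Y$ and all finite algebras. In
  particular, $\rho_{\Cl S}(T)\subseteq\ker\pi$. A continuous
  homomorphism from $T$ into a member of \Cl S maps each fiber of
  $\pi$ onto a finite connected set, that is, to a point. This gives
  the reverse inclusion.
\end{proof}

\section{Permutability}
\label{sec:permutability}

We say that a class \Cl S of compact algebras has the \emph{quotient
  property} if every quotient of a member of $\widehat{\Cl S}$ belongs
to $\widehat{\Cl S}$. For a Stone pseudovariety, this is the
conclusion of Theorem~\ref{t:AK} with no assumption on the quotient.

The word \emph{variety}, when unqualified, refers to a class of
algebras defined by identities between terms. A topological algebra is
said to belong to a variety \Cl V if its underlying algebra does. Note
that $\Cl S\subseteq\Cl V$ implies $\widehat{\Cl S}\subseteq\Cl V$.
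For $n\ge2$, the variety \Cl V is \emph{$n$-permutable} if the join of
any two congruences $\theta$ and $\alpha$ on a member of \Cl V is the
alternating composite $\theta\circ\alpha\circ\theta\circ\cdots$ with
$n$ factors. By a theorem of Hagemann and Mitschke \cite{HM}, this
holds if and only if there are terms $p_1,\ldots,p_{n-1}$ such that
\Cl V satisfies
\begin{equation}
  \label{eq:HM}
  \begin{gathered}
    x=p_1(x,y,y),\qquad p_{n-1}(x,x,y)=y,\\
    p_i(x,x,y)=p_{i+1}(x,y,y)\quad(1\le i\le n-2).
  \end{gathered}
\end{equation}
For $n=2$, one says that \Cl V is \emph{permutable} and that $p_1$ is
a \emph{Mal'cev term}. In the next theorem, the argument for (2) is
Mal'cev's classical one.

\begin{Thm}
  \label{t:sufficient}
  Let \Cl V be a variety.
  \begin{enumerate}[(1)]
  \item If \Cl V is $n$-permutable for some $n$, then every compact
    pseudovariety contained in \Cl V has the quotient property.
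  \item If \Cl V is permutable, then every Stone pseudovariety
    contained in \Cl V has the quotient property.
  \end{enumerate}
\end{Thm}

\begin{proof}
  Let \Cl S be the pseudovariety in question, let
  $S\in\widehat{\Cl S}$, and let $\theta$ be a closed congruence
  on~$S$.

  (1) For $\alpha\in\Cl K_{\Cl S}(S)$, the congruence
  $\theta\vee\alpha$ is a composite of $n$ closed relations, so it is
  closed, and $S/(\theta\vee\alpha)\in\Cl S$. Since the number of
  factors does not depend on $\alpha$, we obtain
  \begin{displaymath}
    \bigcap_{\alpha\in\Cl K_{\Cl S}(S)}(\theta\vee\alpha)
    =\theta\circ\Delta_S\circ\theta\circ\cdots=\theta.
  \end{displaymath}
  Hence, $S/\theta$ is residually \Cl S.

  (2) Let $p$ be a Mal'cev term and let $L\subseteq S$ be clopen. If
  $s\mathrel\theta t$ with $t\in L$, then the open set
  $\{x\in S:p(x,s,t)\in L\}$ contains $s$. It lies in the saturation
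  of $L$, because $p(x,s,t)\mathrel\theta p(x,s,s)=x$. Thus, the image
  of $L$ in $S/\theta$ is open, as well as closed. These images form a
  basis, so $S/\theta$ is a Stone space and
  Corollary~\ref{c:Stone} applies.
\end{proof}

\section{Linear identities}
\label{sec:linear}

In this section, the signature is discrete, of arbitrary cardinality.
An identity is \emph{linear} if each side contains at most one
occurrence of an operation symbol; a \emph{linear variety} is one
defined by linear identities. We show that both parts of
Theorem~\ref{t:sufficient} have converses for linear varieties.

\subsection{Spaces of linear terms}
\label{sec:terms}

Fix a nontrivial linear variety \Cl V. There is no harm in assuming
that the signature contains a unary symbol $e$ such that \Cl V
satisfies $e(x)=x$. For a nonempty set $X$, a symbol $f\in\Omega_n$
and $a\in X^n$, let $f[a]$ be the value of $f$ at $a$ in the \Cl
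V-free algebra over~$X$. Put
\begin{displaymath}
  M_f(X)=\{f[a]:a\in X^n\},\qquad M(X)=\bigcup_{f\in\Omega}M_f(X).
\end{displaymath}
We identify $X$ with $M_e(X)$. Every mapping $\gamma:X\to Y$ induces a
mapping $M(\gamma):M(X)\to M(Y)$ that sends $f[a]$ to
$f[\gamma\circ a]$. This yields the following observation.
\begin{equation}
  \label{eq:pattern}
  \parbox{0.82\textwidth}{If $f[a]=g[b]$ and a tuple $(a',b')$ over
    any set satisfies all equalities between coordinates that hold in
    $(a,b)$, then $f[a']=g[b']$.}
\end{equation}
When $X$ is a space, we give $M(X)$ the finest topology for which all
mappings $a\mapsto f[a]$ are continuous. Then $M(\gamma)$ is
continuous whenever $\gamma$ is, and $M(X)$ is discrete whenever $X$
is.

Models of linear identities can be obtained by retraction. This
standard device underlies both Taylor's construction of continuous
models of such identities on absolute retracts (see
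\cite{Taylor06,Taylor14}) and the method of colorings (see
\cite{Oprsal}).

\begin{Lemma}
  \label{l:retraction}
  Let $r:M(X)\to X$ be a continuous retraction. Then the operations
  $f_X(a)=r(f[a])$ make $X$ a topological algebra in \Cl V. If
  $r':M(Y)\to Y$ is another continuous retraction and $\gamma:X\to Y$
  satisfies $\gamma\circ r=r'\circ M(\gamma)$, then $\gamma$ is a
  homomorphism.
\end{Lemma}

\begin{proof}
  Under an assignment of the variables in $X$, the value of each side
  of a linear identity is the image under $r$ of its value in the free
  algebra. Hence, the defining identities of \Cl V hold in $X$. The
  other assertions are immediate.
\end{proof}

\begin{Lemma}
  \label{l:normal}
  If $X$ is compact, then $X$ is a closed subspace of $M(X)$ and
  $M(X)$ is normal. If $X$ is a Stone space, then any two disjoint
  closed subsets of $M(X)$ are separated by a clopen set.
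\end{Lemma}

\begin{proof}
  Let $f\in\Omega_n$ and $g\in\Omega_m$. By \eqref{eq:pattern}, the
  set $\{(a,b)\in X^n\times X^m:f[a]=g[b]\}$ is a finite union of sets
  defined by equalities between coordinates, so it is closed. By
  compactness, for every closed $Z\subseteq X^n$, the set of all $b$
  such that $g[b]=f[a]$ for some $a\in Z$ is closed. Thus,
  $a\mapsto f[a]$ is a closed mapping $X^n\to M(X)$ with closed
  kernel, and $M_f(X)$ is a closed compact subspace of $M(X)$. Taking
  $f=e$ gives the first assertion.

  If $X$ is a Stone space and $f[a]\ne f[b]$, choose a continuous
  mapping $\gamma$ from $X$ into a finite discrete space that is
  injective on the set of coordinates of $a$ and~$b$. By
  \eqref{eq:pattern}, the locally constant mapping $M(\gamma)$
  separates $f[a]$ from $f[b]$. Hence, in this case $M_f(X)$ is a
  Stone space.

  Next, $\{a\in X^n:f[a]\in M_g(X)\}$ is invariant under coordinatewise
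  application of all mappings $X\to X$, so it too is a union of sets
  defined by equalities between coordinates. There are only finitely
  many such unions in $X^n$. Therefore, for fixed $f$, only finitely
  many sets have the form $M_f(X)\cap M_g(X)$.

  Now let $A_0$ and $A_1$ be disjoint closed subsets of $M(X)$. We
  define a function $\psi:M(X)\to[0,1]$ with value $k$ on $A_k$,
  extending it continuously over the sets $M_f(X)$ by recursion along
  a well-ordering of~$\Omega$. At stage $f$, it is already defined on
  \begin{displaymath}
    M_f(X)\cap\Bigl(A_0\cup A_1\cup\bigcup_{g<f}M_g(X)\Bigr).
  \end{displaymath}
  This is a finite union of closed sets on each of which $\psi$ is
  continuous, so Tietze's theorem provides a continuous extension to
  $M_f(X)$. If $X$ is a Stone space, then all extensions may be taken
  with values in $\{0,1\}$. The resulting function is continuous on
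  $M(X)$ because it is so on each $M_f(X)$.
\end{proof}

\subsection{From the Cantor set to the interval}
\label{sec:Cantor}

Put $\II=[0,1]$ and fix two disjoint countable dense subsets $U$ and
$V$ of $(0,1)$. Let $J=\{(u,v)\in U\times V:u<v\}$, and let $C$ be the
closed subspace of $\II\times\{0,1\}^J$ consisting of all
$(t,\varepsilon)$ such that, for every $j=(u,v)\in J$,
\begin{equation}
  \label{eq:cover}
  t<u\implies\varepsilon_j=0,\qquad t>v\implies\varepsilon_j=1.
\end{equation}
We write $q:C\to\II$ and $\varepsilon_j:C\to\{0,1\}$ for the
coordinate projections. The mapping $q$ is onto. Between any two
points of $\II$ there is a pair from $J$, so the $\varepsilon_j$
separate the points of $C$, and $C$ is a metrizable Stone space. The
fibers of $q$ over $(0,1)$ have no isolated points, while the fibers
over $0$ and $1$ are single points, which are not isolated in $C$
since $q$ is closed and $\II$ is connected. Thus, $C$ is a Cantor set.

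\begin{Thm}
  \label{t:Cantor}
  For every linear variety \Cl V that is not permutable, the spaces
  $C$ and $\II$ can be made into topological algebras in \Cl V in such
  a way that $q$ is a homomorphism.
\end{Thm}

Until the end of the proof, \Cl V is as in the theorem. For
$f\in\Omega_n$, call a set $I\subseteq\{1,\ldots,n\}$ \emph{decisive}
if \Cl V satisfies $f(z_1,\ldots,z_n)=y$, where $z_i=y$ for $i\in I$
and $z_i=x$ otherwise. If $I$ and $I'$ were disjoint decisive sets,
then placing $x$ in the positions from $I$, $z$ in those from $I'$,
and $y$ elsewhere would produce a Mal'cev term $p(x,y,z)$. Hence,
\begin{equation}
  \label{eq:meet}
  \text{any two decisive sets for the same symbol intersect.}
\end{equation}
In particular, decisive sets are nonempty. We first construct the
operations on~$\II$.

\begin{Lemma}
  \label{l:interval}
  There are a continuous retraction $R:M(\II)\to\II$ and, for each
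  $c\in U\cup V$, an open set $N_c$ with
  $\II\subseteq N_c\subseteq M(\II)$ such that the following hold
  whenever $f[a]\in N_c$:
  \begin{enumerate}[(1)]
  \item if $c\in V$ and $R(f[a])>c$, then $f$ has a decisive set $I$
    with $a_i>c$ for all $i\in I$;
  \item if $c\in U$ and $R(f[a])<c$, then $f$ has a decisive set $I$
    with $a_i<c$ for all $i\in I$.
  \end{enumerate}
\end{Lemma}

\begin{proof}
  For $w\in M(\II)$, let $\Cl D(w)$ be the set of all nonempty finite
  sets $A\subseteq\II$ whose characteristic function
  $\chi_A:\II\to\{0,1\}$ satisfies $M(\chi_A)(w)=1$. Thus,
  $A\in\Cl D(f[a])$ if and only if $\{i:a_i\in A\}$ is decisive
  for~$f$. Define
  \begin{displaymath}
    g^-(w)=\sup_{A\in\Cl D(w)}\min A,\qquad
    g^+(w)=\inf_{A\in\Cl D(w)}\max A,
  \end{displaymath}
  with $\sup\emptyset=0$ and $\inf\emptyset=1$. Both functions restrict
  to the identity on~$\II$. More generally, we have
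  \begin{equation}
    \label{eq:g}
    g^-(f[a])=\sup_I\,\min_{i\in I}a_i,\qquad
    g^+(f[a])=\inf_I\,\max_{i\in I}a_i,
  \end{equation}
  where $I$ runs over the decisive sets for $f$ such that $a_i\ne a_k$
  whenever $i\in I$ and $k\notin I$. For fixed $I$, this is an open
  condition on~$a$. It follows that $g^-$ is lower semicontinuous and
  $g^+$ is upper semicontinuous on $M(\II)$. Moreover, $g^-\le g^+$
  by~\eqref{eq:meet}.

  The Kat\v etov--Tong theorem \cite{Katetov,Tong} states that, on a
  normal space, if an upper semicontinuous real function lies below a
  lower semicontinuous one, then there is a continuous function
  between them. It applies to $M(\II)$ by Lemma~\ref{l:normal}. The
  function that is the identity on the closed set $\II$ and is $0$
  elsewhere is upper semicontinuous and lies below $g^-$. From this
  observation and its dual, we obtain continuous functions
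  $h^-,h^+:M(\II)\to\II$, both restricting to the identity on $\II$,
  such that
  \begin{displaymath}
    h^-\le g^-\le g^+\le h^+.
  \end{displaymath}

  The value $R(w)$ will be chosen between $h^-(w)$ and $h^+(w)$.
  Enumerate $U\cup V$ without repetitions as $c_1,c_2,\ldots$, and
  choose numbers $0<\delta(c_k)<1/k$ such that
  $\delta(c_k)<|c_k-c_l|$ for all $l<k$. In the metric space
  $D=\{(s,t)\in\II^2:s<t\}$, the sets
  \begin{displaymath}
    D_c=\{(s,t)\in D:s\le c\le t,\ t-s\le\delta(c)\}
    \qquad(c\in U\cup V)
  \end{displaymath}
  are closed, pairwise disjoint, and form a locally finite family.
  Hence, there is a continuous function $\omega:D\to[0,1]$ with value
  $0$ on $\bigcup_{v\in V}D_v$ and value $1$ on $\bigcup_{u\in U}D_u$.
  Put $\Phi(s,t)=s+\omega(s,t)(t-s)$ for $s<t$, and $\Phi(s,s)=s$. As
  $s\le\Phi(s,t)\le t$, the function $\Phi$ is continuous also at the
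  points of the diagonal. We take
  \begin{displaymath}
    R(w)=\Phi\bigl(h^-(w),h^+(w)\bigr),\qquad
    N_c=\{w:h^+(w)-h^-(w)<\delta(c)\}.
  \end{displaymath}

  To check (1), suppose that $c\in V$, $w\in N_c$ and $R(w)>c$. If
  $h^-(w)\le c$, then $(h^-(w),h^+(w))\in D_c$, which gives the
  contradiction $R(w)=h^-(w)\le c$. Therefore,
  $g^-(w)\ge h^-(w)>c$, and \eqref{eq:g} provides the required
  decisive set. Similarly, under the assumptions of (2), the
  inequality $h^+(w)\ge c$ would give $R(w)=h^+(w)\ge c$. So,
  $g^+(w)<c$, and \eqref{eq:g} applies again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:Cantor}]
  Let $R$ be given by Lemma~\ref{l:interval} and put
  $R'=R\circ M(q)$. This is a continuous mapping $M(C)\to\II$
  extending~$q$. For $j=(u,v)\in J$, consider the closed subsets
  \begin{align*}
    A_0&=\overline{\{w:R'(w)<u\}}\cup\{s\in C:\varepsilon_j(s)=0\},\\
    A_1&=\overline{\{w:R'(w)>v\}}\cup\{s\in C:\varepsilon_j(s)=1\}
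  \end{align*}
  of $M(C)$. We claim that they are disjoint.

  The two closures are disjoint because $u<v$. Suppose that a point
  $s\in C$ with $\varepsilon_j(s)=0$ lies in the closure of
  $\{w:R'(w)>v\}$. Since $M(\{0,1\})$ is discrete, the set
  \begin{displaymath}
    \{w\in M(C):M(\varepsilon_j)(w)=0,\ M(q)(w)\in N_v\}
  \end{displaymath}
  is an open neighborhood of~$s$. Hence, it contains an element $f[a]$
  with $R'(f[a])>v$. By Lemma~\ref{l:interval}(1), there is a decisive
  set $I$ for $f$ such that $q(a_i)>v$ for all $i\in I$. By
  \eqref{eq:cover}, we have $\varepsilon_j(a_i)=1$ for all $i\in I$.
  On the other hand, the equality $M(\varepsilon_j)(f[a])=0$ says that
  $\{i:\varepsilon_j(a_i)=0\}$ is decisive for~$f$. This contradicts
  \eqref{eq:meet}. In the same way, Lemma~\ref{l:interval}(2) shows
  that no $s\in C$ with $\varepsilon_j(s)=1$ lies in the closure of
  $\{w:R'(w)<u\}$. The claim is proved.

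  By Lemma~\ref{l:normal}, there is a continuous mapping
  $r_j:M(C)\to\{0,1\}$ with value $k$ on $A_k$ ($k=0,1$). Define
  $r(w)=\bigl(R'(w),(r_j(w))_{j\in J}\bigr)$. By the choice of the
  sets $A_0$ and $A_1$, the point $r(w)$ satisfies \eqref{eq:cover},
  and $r(s)=s$ for $s\in C$. Thus, $r:M(C)\to C$ is a continuous
  retraction with $q\circ r=R\circ M(q)$. It remains to apply
  Lemma~\ref{l:retraction}.
\end{proof}

\subsection{The two thresholds}
\label{sec:thresholds}

We now obtain the converses announced above. The two-element ordered
algebra used for (1) comes from the known description of
$n$-permutability by colorings (cf.~\cite{Oprsal,VW}); we include the
short argument.

\begin{Thm}
  \label{t:thresholds}
  Let \Cl V be a linear variety.
  \begin{enumerate}[(1)]
  \item All compact pseudovarieties contained in \Cl V have the
    quotient property if and only if \Cl V is $n$-permutable for
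    some~$n$.
  \item All Stone pseudovarieties contained in \Cl V have the quotient
    property if and only if \Cl V is permutable.
  \end{enumerate}
\end{Thm}

\begin{proof}
  Sufficiency is Theorem~\ref{t:sufficient}. If \Cl V is not
  permutable, then Theorem~\ref{t:Cantor} shows that the Stone
  pseudovariety of all Stone topological algebras in \Cl V fails to
  have the quotient property. This proves (2).

  Suppose that \Cl V is not $n$-permutable for any~$n$. Let
  $\preccurlyeq$ be the quasi-order on $M(\{0,1\})$ generated by the
  pairs $(f[a],f[b])$ with $a\le b$ coordinatewise. Each such pair has
  the form $(p(0,0,1),p(0,1,1))$ for a ternary term $p$. Therefore, a
  chain witnessing $1\preccurlyeq0$, read backwards, would give terms
  satisfying \eqref{eq:HM}. Hence, $1\not\preccurlyeq0$, and we obtain
  a retraction $r:M(\{0,1\})\to\{0,1\}$ by letting $r(w)=1$ if and only
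  if $1\preccurlyeq w$. Lemma~\ref{l:retraction} yields an algebra
  $B\in\Cl V$ on $\{0,1\}$ whose operations are monotone, and so are
  given by terms of bounded lattices.

  Let $Q=\mathbb Q\cap(0,1)$ and let $S$ be the closed subalgebra of
  $B^Q$ consisting of the non-increasing functions. The mapping
  $S\to\II$ given by $s\mapsto\sup\{t\in Q:s(t)=1\}$ is onto and
  continuous, and it preserves the bounded lattice operations. It is
  therefore a homomorphism when the operations on $\II$ are defined by
  the same lattice terms. Thus, the pseudovariety of all finite
  members of \Cl V fails to have the quotient property.
\end{proof}

Part (1) holds also for every idempotent variety \Cl V. Indeed,
Valeriote and Willard \cite{VW} proved that such a variety, if it is
not $n$-permutable for any $n$, is interpretable in the variety of
distributive lattices, and this supplies the algebra~$B$.

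\begin{eg}
  \label{eg:three}
  The identities \eqref{eq:HM} for $n=3$, with $p_1$ and $p_2$ viewed
  as operation symbols, define a linear variety. It is not permutable,
  since implication algebras are 3-permutable without being permutable
  \cite{Mitschke}. By Theorem~\ref{t:thresholds}, all quotients of its
  profinite members are profinite. Yet, by Theorem~\ref{t:Cantor}, it
  contains a Stone topological algebra having the unit interval as a
  quotient.
\end{eg}

Linearity cannot be dropped from Theorem~\ref{t:thresholds}, whichever
Mal'cev conditions are used in the statement. The next example follows
an idea of Taylor (see~\cite{Taylor14}).

\begin{eg}
  \label{eg:nonlinear}
  Consider a 4-ary symbol $d$, constant symbols $o_1,o_2,\ldots$, and
  the variety \Cl V defined by
  \begin{displaymath}
    d(x,x,y,z)=y,\qquad d(o_i,o_j,y,z)=z\quad(i\ne j).
  \end{displaymath}
  In a compact member of \Cl V, the sequence of constants has a
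  cluster point $s$, and continuity gives $y=d(s,s,y,z)=z$. So, all
  compact and Stone pseudovarieties contained in \Cl V are trivial and
  have the quotient property.

  On the other hand, let $k\ge1$ and let $X$ be a compact space with a
  chosen point $x_0$. On $\{1,\ldots,k\}\times X$, let
  $d((i,s),(j,t),y,z)$ be $y$ if $i=j$ and $z$ otherwise, and let
  $o_i=(\min\{i,k\},x_0)$. Any finite set of the above identities holds
  in this algebra when $k$ is large. For $X=C$, the algebra is
  profinite, and $\{1,\ldots,k\}\times\II$ is one of its quotients.
  Thus, the finite members of a variety defined by finitely many of
  the identities never have the quotient property. A Mal'cev condition
  that holds in \Cl V already holds in one of these varieties. Hence,
  among all varieties, neither of the two properties in
  Theorem~\ref{t:thresholds} is characterized by a Mal'cev condition.
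\end{eg}

\section{Stone varieties}
\label{sec:varieties}

We return to an arbitrary topological signature $\Omega$. Let
$\kappa=\kappa(\Omega)$ be the least infinite cardinal such that no
space $\Omega_n$ with $n\ge1$ has a partition into more than $\kappa$
nonempty clopen sets. For a discrete signature,
$\kappa=\max\{\aleph_0,|\Omega\setminus\Omega_0|\}$. If each $\Omega_n$
is compact or separable, then $\kappa=\aleph_0$. A compact algebra is
\emph{$\lambda$-generated} if some set of at most $\lambda$ elements
generates a dense subalgebra.

The following is a local form of Theorem~\ref{t:AK}. The proof
combines the Boolean algebras of clopen sets considered in
\cite{AK,AK25} with a closing-off argument, of the kind used to factor
continuous functions on compact algebras through metrizable ones
(cf.~\cite{Reznichenko}).

\begin{Thm}
  \label{t:local}
  Let \Cl S be a Stone pseudovariety and $T$ a Stone topological
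  algebra. If every $\kappa$-generated closed subalgebra of $T$ is a
  quotient of a member of $\widehat{\Cl S}$, then $T$ is residually
  \Cl S.
\end{Thm}

\begin{proof}
  Let $L\subseteq T$ be clopen and $n\ge1$. Its preimage under the
  evaluation mapping is clopen in $\Omega_n\times T^n$. As $T^n$ is
  compact, the function $o\mapsto o_T^{-1}(L)$ is locally constant on
  $\Omega_n$, so it takes at most $\kappa$ values. Each value is a
  finite union of boxes $L_1\times\cdots\times L_n$ with clopen sides.

  Given distinct points $t,t'\in T$, start with a clopen set that
  separates them. Adjoin the sides of the boxes just described, for
  all $n\ge1$, close under Boolean operations, and repeat countably
  many times. We obtain a Boolean algebra \Cl B of at most $\kappa$
  clopen sets such that, for all $L\in\Cl B$ and
  $o\in\Omega\setminus\Omega_0$, the set $o_T^{-1}(L)$ is a finite
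  union of boxes with sides in~\Cl B. Hence, the relation $\sigma$ of
  belonging to the same members of \Cl B is a closed congruence, and
  it separates $t$ from~$t'$.

  The quotient $T/\sigma$ is a Stone space whose clopen sets are the
  images of the members of~\Cl B. Choose a point in each nonempty
  member of \Cl B, and let $T_0$ be the closed subalgebra generated by
  these points. The image of $T_0$ in $T/\sigma$ is closed and dense,
  so it is all of $T/\sigma$. By the hypothesis on $T_0$, the algebra
  $T/\sigma$ is a Stone quotient of a member of $\widehat{\Cl S}$. By
  Corollary~\ref{c:Stone}, it is residually \Cl S. Thus, $t$ and $t'$
  are separated by a continuous homomorphism into a member of~\Cl S.
\end{proof}

We recall some facts from \cite[Sections~3 and~6]{AK}. A \emph{Stone
  variety} is a Stone pseudovariety closed under arbitrary direct
products. Stone varieties are residually closed, and the residual
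closure of every Stone pseudovariety is a Stone variety. For a Stone
variety \Cl W and a space $X$, there is an algebra
$\Om X{\Cl W}\in\Cl W$ with a continuous mapping
$\iota:X\to\Om X{\Cl W}$ whose image generates a dense subalgebra, and
which has the following universal property: every continuous mapping
$\varphi:X\to T$ with $T\in\Cl W$ equals $\hat\varphi\circ\iota$ for a
unique continuous homomorphism $\hat\varphi$. Let $\St_\Omega$ be the
class of all Stone topological algebras. A \emph{Stone pseudoidentity
  over $X$} is a pair $(u,v)$ of elements of $\Om X{\St_\Omega}$. It
\emph{holds} in $T$ if $\hat\varphi(u)=\hat\varphi(v)$ for every
continuous $\varphi:X\to T$.

\begin{Thm}
  \label{t:Birkhoff}
  Let $X$ be a discrete space of cardinality $\kappa(\Omega)$. A class
  of Stone topological algebras is a Stone variety if and only if it
  is defined by a set of Stone pseudoidentities over~$X$.
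\end{Thm}

\begin{proof}
  Pseudoidentities are preserved by closed subalgebras and direct
  products. Those over $X$ are also preserved by Stone quotients,
  since a mapping defined on a discrete space lifts continuously along
  any onto mapping. This proves sufficiency.

  Conversely, let \Cl W be a Stone variety and let $\Sigma$ be the
  kernel of the natural onto homomorphism
  $\eta:\Om X{\St_\Omega}\to\Om X{\Cl W}$. By the universal property,
  $\Sigma$ holds in \Cl W. Suppose that $\Sigma$ holds in $T$ and let
  $T_0$ be a $\kappa$-generated closed subalgebra of~$T$. There is a
  mapping $\varphi:X\to T$ such that $\hat\varphi$ has image $T_0$.
  The kernel of $\hat\varphi$ contains that of $\eta$, so $T_0$ is a
  quotient of $\Om X{\Cl W}$. Theorem~\ref{t:local} now yields
  $T\in\widehat{\Cl W}=\Cl W$.
\end{proof}

In particular, countably many variables suffice for every Stone
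signature. We end by showing that the cardinal $\kappa$ is optimal in
both theorems.

\begin{Prop}
  \label{p:optimal}
  Suppose that $\Omega\ne\Omega_0$ and let
  $1\le\lambda<\kappa(\Omega)$. Then there are a Stone pseudovariety
  \Cl S and a Stone topological algebra $T\notin\widehat{\Cl S}$ all
  of whose $\lambda$-generated closed subalgebras belong to~\Cl S.
  Consequently, the Stone variety $\widehat{\Cl S}$ is not defined by
  any class of Stone pseudoidentities over spaces having dense subsets
  of cardinality at most~$\lambda$.
\end{Prop}

\begin{proof}
  For finite $\lambda$, we let \Cl S consist of all finite algebras and
  use a familiar non-profinite algebra (cf.~\cite{AK20}). Let $T$ be
  the one-point compactification $\mathbb N\cup\{\infty\}$. Interpret
  the constant symbols as $\infty$ and every other symbol as
  $(x_1,\ldots,x_n)\mapsto\max\{0,x_1-1\}$, with $\infty-1=\infty$.
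  Finitely generated subalgebras of $T$ are finite. A continuous
  homomorphism into a finite algebra identifies $\infty$ with some
  integer, and hence with~$0$. So, $T\notin\widehat{\Cl S}$.

  For infinite $\lambda$, there are $n\ge1$ and a partition
  $(K_i)_{i\in I}$ of $\Omega_n$ into nonempty clopen sets with
  $|I|>\lambda$. Let \Cl S be the class of Stone topological algebras
  in which, for all but at most $\lambda$ indices $i$, every symbol
  from $K_i$ is interpreted as a constant operation. This is a Stone
  pseudovariety. Let $T$ be the one-point compactification of the
  discrete space $\{a_i:i\in I\}\cup\{b\}$. For $o\in K_i$, put
  $o_T(x_1,\ldots,x_n)=b$ if $x_1=a_i$. In all remaining cases, and
  for all other symbols, let the value be~$\infty$. The evaluation
  mappings are continuous because the $K_i$ are open and the $a_i$ are
  isolated. A $\lambda$-generated closed subalgebra of $T$ contains at
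  most $\lambda$ of the $a_i$, so it belongs to~\Cl S. If $\psi$ is a
  homomorphism from $T$ into a member of \Cl S, then for some $i$ and
  $o\in K_i$ we have
  \begin{displaymath}
    \psi(b)=\psi\bigl(o_T(a_i,\ldots,a_i)\bigr)
    =\psi\bigl(o_T(\infty,\ldots,\infty)\bigr)=\psi(\infty).
  \end{displaymath}
  Again, $T\notin\widehat{\Cl S}$.

  Finally, if $X$ has a dense subset of cardinality at most $\lambda$,
  then every continuous mapping $X\to T$ takes its values in a
  $\lambda$-generated closed subalgebra. Hence, $T$ satisfies every
  Stone pseudoidentity over $X$ that holds in~$\widehat{\Cl S}$.
\end{proof}

\end{document}
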